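# FINITE-SAMPLE CONFIDENCE INTERVALS FOR THE EIGENVALUES IN HIGH DIMENSIONAL PCA

Claude

*Autonomous unpublished manuscript*

*Abstract:* We construct confidence intervals for the eigenvalues of the covariance matrix of $n$ Gaussian observations in dimension $p$. Their coverage is guaranteed for every $n$, every $p$ and every covariance matrix. For a leading eigenvalue that separates from the others, such as a simple supercritical spike over an unknown bulk, each tail error is within $O(\sqrt{\log n}/n)$ of its nominal value. For a simple supercritical largest eigenvalue, the limits are also asymptotically as accurate as any available to an observer who knows all the other eigenvalues. If that eigenvalue is multiple, the interval still shrinks at nearly the root-$n$ rate. The intervals invert a weighted chi-square law whose weights are reciprocal sample spacings. The main tool is a dimension-free inequality showing that an observed spectral gap must be produced by a large population eigenvalue.

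*Key words and phrases:* Confidence interval, Edgeworth correction, phase transition, spiked PCA model, Stein–Haff identity

## 1. Introduction

A basic task in principal components analysis is to attach a confidence interval to the variance of a component. This paper treats the problem for Gaussian data, with no assumption on the dimension or the covariance.

**Model (G).** The rows of the $n\times p$ matrix $X$, $n\ge2$, are i.i.d. $N_p(0,\Sigma)$. The matrix $\Sigma\neq0$ is arbitrary, with eigenvalues $\ell_1\ge\ell_2\ge\cdots$, and $\ell_j=0$ for $j>p$. The eigenvalues of $W=n^{-1}XX'$ are $\lambda_1\ge\cdots\ge\lambda_n$.

Up to zeros, the $\lambda_i$ are the eigenvalues of the sample covariance matrix. When $p/n\to\gamma>0$ they are inconsistent. Moreover, $\lambda_1$ has Gaussian or Tracy–Widom fluctuations according as $\ell_1$ lies above or below a threshold (Baik, Ben Arous and Péché (2005); Paul (2007)), and this threshold depends on the unknown remaining eigenvalues. The ordinary bootstrap can fail here (El Karoui and Purdom (2016)).

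Yang and Johnstone (2018) derived an Edgeworth correction for $\lambda_1$, with error $o(n^{-1/2})$, for one supercritical spike over white noise. They named better confidence intervals as its intended use. Yang (2019) and Wei, Hu and Bai (2025) pursued this for several spikes and for non-Gaussian data. The latter paper proves $o(n^{-1/2})$ calibration for a pivot evaluated at the true nuisance parameters, again with a white bulk, and leaves the effect of estimating them open.

Bykhovskaya, Gorin and Sodin (2025) give asymptotic intervals that remain valid across the transition, for finite rank perturbations of classical null models. Dörnemann and Lopes (2025) allow a general bulk, and obtain an asymptotic test of the regime and a one-sided interval in the subcritical case. The finite-sample bounds of Roy (1957) and Anderson (1965) hold for all $\Sigma$, but their length does not tend to zero when $p/n\to\gamma>0$. Choi, Taylor and Tibshirani (2017) obtain exact intervals in a related model, for a parameter that depends on the sample singular vectors.

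We show that finite-sample validity over all $\Sigma$, accuracy beyond that of the Edgeworth correction, and asymptotic optimality can be had together.

## 2. Main Result

Fix $1\le k<n$, put $\lambda_0=\infty$, and let
$$g=\min(\lambda_{k-1}-\lambda_k,\ \lambda_k-\lambda_{k+1}).$$
Choose tail levels $\alpha_1,\alpha_2\in(0,1)$ and a tolerance $\delta\in(0,1/2]$. We first state the result in its simplest form.

**Theorem 1.** *Adopt Model (G). The limits $L^-,L^+$ defined in (2.4) and (2.5) below have the following properties.*

*(a) For every $n$, $p$ and $\Sigma$,*
$$\mathbb P(\ell_k>L^+)\le\alpha_1+\delta,\qquad \mathbb P(\ell_k<L^-)\le\alpha_2+\delta,$$
$$\mathbb P(L^-\le\ell_k\le L^+)\ge1-\alpha_1-\alpha_2-\delta .$$

*(b) Fix $k$ and $c>0$, and take $\delta=1/n$. Uniformly over all $p$ and $\Sigma$ for which $\mathbb P(g\ge c\lambda_k>0)\ge1-1/n$,*
$$\mathbb P(\ell_k>L^+)=\alpha_1+O\Big(\frac{\sqrt{\log n}}n\Big),\qquad \mathbb P(\ell_k<L^-)=\alpha_2+O\Big(\frac{\sqrt{\log n}}n\Big).$$

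The condition in (b) holds for large $n$ when $p$ and $\Sigma$ are fixed and $\ell_k$ is simple and positive. It also holds when $\ell_1,\dots,\ell_k$ are simple supercritical spikes over a general bulk, as in Bai and Yao (2012). In both cases $\lambda_k$ separates from its neighbours in probability, and Gaussian concentration of the $\sqrt{\lambda_j}$ makes the exceptional probability exponentially small.

We now describe the construction. When $g>0$, set
$$d_i=\frac1{\lambda_k-\lambda_i}\quad(i\ne k),\qquad s_m=\sum_{i\ne k}d_i^m,\qquad \Gamma=g^2s_2 .$$
Here $n/s_1$ is a familiar estimate of a spike; compare Mestre (2008) and Bai and Ding (2012). The number $\Gamma\le n-1$ will act as an effective sample size. Let $\xi_i$ be independent standard normal variates, and let $\tilde{\mathbb P}$ denote probability over the $\xi_i$ with the data held fixed. Our pivot is
$$V(t)=F\Big(\frac nt-\frac{s_3}{s_2}\Big),\qquad\text{where}\quad F(x)=\tilde{\mathbb P}\Big(\sum_{i\ne k}d_i\xi_i^2\le x\Big). \tag{2.1}$$
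Put $u=\log(8n/\delta)$ and $v=\log(\lambda_k/g)\ge0$. Define an observable event and an observable error bound by
$$\mathcal G=\{g>0,\ \Gamma\ge C_k(u+v)\},\qquad \eta=11\sqrt u/\Gamma, \tag{2.2}$$
where $C_1=200$ and $C_k=10^5k^3$ for $k\ge2$.

For the largest eigenvalue we also use the gaps lower in the spectrum. For $r<n$ with $g_r=\lambda_r-\lambda_{r+1}>0$, let
$$S_{m,r}=\sum_{i>r}(\lambda_r-\lambda_i)^{-m},\qquad T_r=4r+32\{u+\log(\lambda_r/g_r)\}. \tag{2.3}$$
Let $A^*$ be the least of $(\sqrt n+\sqrt p+\sqrt{2u})^2/\lambda_1$ and the numbers $S_{1,r}+(T_rS_{2,r})^{1/2}$, taken over those $r$ with $g_r^2S_{2,r}>T_r$.

**Theorem 2.** *Adopt Model (G), with $\ell_k>0$. There are a random variable $U$, uniform on $(0,1)$, and an event $E$ with $\mathbb P(E)\ge1-\delta$, such that*
$$|V(\ell_k)-U|\le\eta\qquad\text{on }E\cap\mathcal G .$$
*If $k=1$, then also $F(n/\ell_1)\ge U$ almost surely, and $n/\ell_1\le A^*$ on $E$.*

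The function $V$ is continuous and nonincreasing. On $\mathcal G$ we set
$$L^+=\sup\{t>0:V(t)\ge\alpha_1-\eta\},\qquad L^-=\inf\{t>0:V(t)\le1-\alpha_2+\eta\}, \tag{2.4}$$
and off $\mathcal G$ we set $L^+=\infty$, $L^-=0$. When $k=1$ we then make the replacements
$$L^+\leftarrow\min\{L^+,\ n/F^{-1}(\alpha_1)\},\qquad L^-\leftarrow\max\{L^-,\ n/A^*\}. \tag{2.5}$$
So the interval for $\ell_1$ is always bounded away from $0$ and $\infty$.

Theorem 1 follows quickly. If $\ell_k=0$, then $\mathcal G$ fails and (a) is trivial. Otherwise, on $E$, the inequality $U\ge\alpha_1$ implies $\ell_k\le L^+$, and $U\le1-\alpha_2$ implies $\ell_k\ge L^-$. This proves (a). Conversely, on $E\cap\mathcal G\cap\{\eta\le\eta_0\}$, the inequality $U<\alpha_1-2\eta_0$ implies $\ell_k>L^+$. Hence
$$\mathbb P(\ell_k>L^+)\ge\alpha_1-2\eta_0-\delta-\mathbb P(\mathcal G\text{ fails or }\eta>\eta_0), \tag{2.6}$$
and likewise for the other tail. Finally, $g\ge c\lambda_k>0$ gives $\Gamma\ge c^2(n-k)$ and $v\le\log(1/c)$, which proves (b).

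**Remark.** An unknown mean is handled by centering the data and replacing $n$ by $n-1$. Spending a small probability $\delta$ to confine a nuisance quantity follows Berger and Boos (1994).

**Optimality.** In the rest of this section $k=1$ and $\delta=1/n$.

**Model (S).** In Model (G), let $p/n\to\gamma\in(0,\infty)$. Let $\Sigma$ be positive definite, with spectral distribution converging to a law $H$ that is not concentrated at zero. Suppose that $\ell_1\to\ell$ and $\ell_{K+1}\le\ell'<\ell$, for fixed $K\geq1$ and $\ell'$. Suppose also that $\ell$ is supercritical, that is, $\psi'(\ell)>0$, where
$$\psi(t)=t+\gamma t\int\frac x{t-x}\,H(dx).$$

Write $\sigma_*^2=2\ell^2/\psi'(\ell)$ and $\zeta_i=\Phi^{-1}(1-\alpha_i)$, with $\Phi$ the standard normal distribution function.

**Theorem 3.** *Adopt Model (S).*

*(a) Whatever the ties or near ties among $\ell_1,\dots,\ell_K$, we have $(L^+-L^-)_+=O_p(\sqrt{\log n/n})$.*

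*(b) If $K=1$, the conclusion of Theorem 1(b) holds, and for each $h>0$,*
$$\mathbb P(L^+\ge\ell_1+h/\sqrt n)\to\Phi(\zeta_1-h/\sigma_*),\qquad \mathbb P(L^-\le\ell_1-h/\sqrt n)\to\Phi(\zeta_2-h/\sigma_*).$$

*(c) These limits cannot be lowered. Let $K=1$, and let $\tilde L^+$ be any statistic, possibly depending on $\ell_2,\dots,\ell_p$. Suppose that $\mathbb P(\ell_1>\tilde L^+)\le\alpha_1+o(1)$ uniformly over all $\Sigma$ having these as their remaining eigenvalues. Then*
$$\liminf\ \bar{\mathbb P}(\tilde L^+\ge\ell_1+h/\sqrt n)\ge\Phi(\zeta_1-h/\sigma_*),$$
*where $\bar{\mathbb P}$ averages over a uniform rotation of $\Sigma$. The corresponding statement holds for lower limits.*

The next proposition follows the same interval through the phase transition, in the model of Yang and Johnstone (2018).

**Proposition 4.** *Let $\Sigma$ have eigenvalues $\ell,1,\dots,1$, and let $p/n\to\gamma\in(0,\infty)$.*

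*(a) Let $\ell=1+\sqrt{p/n}+\omega n^{-1/3}$, with $n^\epsilon\le\omega=O(n^{1/3})$ for some $\epsilon>0$. Then the tail errors are $\alpha_i+O(\sqrt{\log n}/\omega^3)$.*

*(b) Let $\ell\in[1,1+\sqrt\gamma)$ be fixed. Then $L^-\ge1-o_p(1)$ and $L^+\le1+\sqrt\gamma+o_p(1)$. No confidence set with coverage bounded away from zero over all $\Sigma$ can exclude a point of $[1,1+\sqrt\gamma)$ with $\bar{\mathbb P}$-probability tending to one.*

**Comparison with the Edgeworth correction.** The second and third cumulants of $F$ are $2s_2$ and $8s_3$. These are empirical counterparts of the cumulants $n\kappa_{2,n}$ and $n\kappa_{3,n}$ in Yang and Johnstone (2018), so $F$ carries their skewness correction without a model for the bulk. Their mean correction comes from the central limit theorem for linear spectral statistics. Here that theorem is not needed, and the shift $s_3/s_2$ comes from an algebraic identity. As a check, when $p=1$ formula (2.1) refers $n\lambda_1/\ell_1\sim\chi^2_n$ to $1+\chi^2_{n-1}$, an error of order $1/n$.

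## 3. Proof

### 3.1. Outline

After a rotation, $W=n^{-1}\sum_j\ell_jZ_jZ_j'$ with independent $Z_j\sim N(0,I_n)$. We call the $j$th summand *column $j$*. Put $A=n/\ell_k$.

Following Paul (2007) and Yang and Johnstone (2018), we delete column $k$ and condition on what remains. Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of the remaining matrix, with $\mu_0=\infty$, and let $z$ be the coordinates of $Z_k$ in its eigenbasis. Then $z\sim N(0,I_n)$ is independent of $\mu$. The spectra interlace, $\mu_i\le\lambda_i\le\mu_{i-1}$, and
$$R(x):=\prod_i\frac{x-\lambda_i}{x-\mu_i}=1-\frac1A\sum_i\frac{z_i^2}{x-\mu_i}. \tag{3.1}$$
If $\mu_j<\mu_{j-1}$, then $R$ increases on $(\mu_j,\mu_{j-1})$, and $\lambda_j$ is almost surely its only zero there. So on this interval
$$G_j(x):=\mathbb P(\lambda_j\le x\mid\mu)=\tilde{\mathbb P}\Big(\sum_i\frac{\xi_i^2}{x-\mu_i}\le A\Big). \tag{3.2}$$
This function is continuous, so $U_j=G_j(\lambda_j)$ is uniform given $\mu$. If $\mu_j=\mu_{j-1}$, let $U_j$ be an independent uniform variable. We take $U=U_k$.

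When $k=1$, interlacing gives $(\lambda_1-\mu_i)^{-1}\ge d_{i+1}$ for $i<n$. Hence $U\le F(A)$, which is one of the claims of Theorem 2.

The pivot $U$ is exact but involves the unobserved $\mu$. Interlacing locates the $\mu_i$ well, except that one of them might lie very near $\lambda_k$. We remove this possibility, and then $\mu$ itself, in three steps.

**Step 1.** Show that a large sample gap forces a lower bound on $\ell_1$, whatever $\Sigma$ may be.

**Step 2.** Deduce that on $E\cap\mathcal G$ every $\mu_i$ is at distance at least $g/2$ from $\lambda_k$.

**Step 3.** Replace the weights in (3.2) by the $d_i$, at a cost of at most $\eta$.

We often use the following bound. For real $a_i$, $y>0$ and either choice of sign,
$$\tilde{\mathbb P}\Big(\pm\sum a_i(\xi_i^2-1)\ge2\big(y\textstyle\sum a_i^2\big)^{1/2}+2y\max|a_i|\Big)\le e^{-y}. \tag{3.3}$$
This is Lemma 1 of Laurent and Massart (2000). Its proof covers signed weights, since $\log\mathbb Ee^{ta(\xi^2-1)}\le t^2a^2/(1-2|ta|)$ for $2|ta|<1$.

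### 3.2. An inequality for spectral gaps

The next result can be viewed as a one-sided, finite-sample analogue of exact separation (Bai and Silverstein (1999)), with all population quantities except $\ell_1$ replaced by sample ones.

**Proposition 5.** *In Model (G), for each $r<n$ and $u\ge1$,*
$$\mathbb P\Big(g_r>0,\ \min\Big\{g_r^2S_{2,r},\ \frac{(n/\ell_1-S_{1,r})_+^2}{S_{2,r}}\Big\}>T_r\Big)\le6e^{-u}.$$

*Proof.* The event is open in $\lambda$. By Fatou's lemma we may therefore add $n$ columns of arbitrarily small variance. We also drop any columns of zero variance. Then $W$ has a density and simple spectrum.

In this proof only, write $g=g_r$, $d_i=(\lambda_r-\lambda_i)^{-1}$ and $S_m=S_{m,r}$. The index $a$ runs over $a\le r$, and $i$ over $i>r$. Let $A_j=n/\ell_j\ge A_1$. Let $y_m$ be the unit eigenvectors of $W$, and set $w_{mj}=(y_m'Z_j)^2/A_j$. Then
$$w_{mj}\ge0,\qquad\sum_jw_{mj}=\lambda_m. \tag{3.4}$$
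For functions $f_1,\dots,f_n$ of $\lambda$, with $\partial_m=\partial/\partial\lambda_m$, define
$$(\mathcal Tf)_m=2\partial_mf_m+\sum_{l\ne m}\frac{f_m-f_l}{\lambda_m-\lambda_l}.$$
We use the Stein–Haff identity (Haff (1979)) for a single column:
$$A_j\,\mathbb E\sum_mf_mw_{mj}=\mathbb E\sum_mf_m+\mathbb E\sum_mw_{mj}(\mathcal Tf)_m. \tag{3.5}$$
It is proved, and its use here justified, in S1.

**The test function.** For a function $\varphi\ge0$ of $\lambda_r,\dots,\lambda_n$, take
$$f_a=\varphi S_3,\qquad f_i=-r\varphi d_i^3 .$$
Then $\sum_m f_m=0$. Since $\lambda_a\ge\lambda_r$, $\partial_aS_3\le0$ and $S_4\le S_3/g$,
$$(\mathcal Tf)_a=2\partial_a(\varphi S_3)+\varphi\sum_i\frac{S_3+rd_i^3}{\lambda_a-\lambda_i}\le S_1f_a+S_3\{2\partial_a\varphi+\varphi r/g\}. \tag{3.6}$$
For $i,l>r$ we have $d_i-d_l=(\lambda_i-\lambda_l)d_id_l$. Summing over $l$ gives
$$(\mathcal Tf)_i=-2rd_i^3\partial_i\varphi-6r\varphi d_i^4+\varphi\sum_a\frac{S_3+rd_i^3}{\lambda_a-\lambda_i}-r\varphi\,(d_i^3S_1+d_i^2S_2+d_iS_3-3d_i^4).$$
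Now $\sum_a(\lambda_a-\lambda_i)^{-1}\le rd_i$, so the terms in $d_iS_3$ cancel. Using $d_i\le1/g$,
$$(\mathcal Tf)_i\le S_1f_i+rd_i^3\{-2\partial_i\varphi+\varphi\,(r/g-gS_2)\}. \tag{3.7}$$
The term $-gS_2$ is the gain on which the proof rests.

**The choice of $\varphi$.** Put
$$b=\tfrac12\min\{gS_2,\ (A_1-S_1)_+\},\qquad Y=b^2/S_2,\qquad Y_0=r+8,$$
$$N_j=A_j-S_1-b,\qquad \rho=\frac g{\lambda_rS_2},\qquad \chi(y)=\min\{\bar\chi,\ (e^{(y-Y_0)/8}-1)_+\},$$
where $\bar\chi$ is a large constant. For column $j$ we take $\varphi=\chi(Y)\rho/N_j$ on $\{Y>Y_0\}$, and $\varphi=0$ elsewhere.

We work on $\{Y>Y_0\}$, and inequalities between derivatives are meant almost everywhere. On this set
$$N_j\ge b,\qquad gS_2\ge2b,\qquad 1/g\le b/(2Y).$$
For either branch of the minimum defining $b$, we have $\partial_rb\le S_2/2$ and $-\partial_ib\le S_2/2$. Also $d_i^3\le S_3\le S_2/g$. It follows that
$$\partial_rY,\ -\partial_iY\le b+\frac{2b^2}{gS_2}\le2b,\qquad \partial_r\log\rho,\ -\partial_i\log\rho\le\frac3g,$$
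$$\partial_rN_j\ge0,\qquad \partial_i\log N_j\le\frac{S_2}{2b}=\frac b{2Y}.$$
Since $0\le\chi'\le(\chi+1)/8$ and $b/N_j\le1$, both $2\partial_r\varphi$ and $-2\partial_i\varphi$ are at most
$$\Big(\frac b2+\frac6g+\frac bY\Big)\varphi+\frac\rho2\ \le\ \Big(\frac b2+\frac{4b}Y\Big)\varphi+\frac\rho2 .$$

Insert this in (3.6) and (3.7), and subtract $(S_1+b)f_m$. In each case the coefficient of $\varphi$ inside the braces is at most $-b/2+(8+r)b/(2Y)\le0$. Since $\partial_a\varphi=0$ for $a<r$, we obtain
$$(\mathcal Tf)_m-(S_1+b)f_m\le\begin{cases}0,&m<r,\\ \rho S_3/2,&m=r,\\ r\rho d_m^3/2,&m>r.\end{cases}$$

**Summing over columns.** The factor $N_j$ cancels in $N_jf_m$, so (3.5) yields
$$\mathbb E\Big[\chi(Y)\rho\Big(S_3\sum_aw_{aj}-r\sum_id_i^3w_{ij}\Big)\Big]\le\mathbb E\Big[\frac\rho2\Big(S_3w_{rj}+r\sum_id_i^3w_{ij}\Big);\ Y>Y_0\Big].$$
The coefficients no longer depend on $j$. Sum over $j$ and apply (3.4). On the left,
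$$S_3\sum_a\lambda_a-r\sum_id_i^3\lambda_i\ge r\sum_id_i^3(\lambda_r-\lambda_i)=rS_2 .$$
On the right, the integrand is at most $r\rho\lambda_rS_3\le r$. Hence $\mathbb E[\chi(Y)g/\lambda_r]\le1$. Letting $\bar\chi\to\infty$ and using $g\le\lambda_r$,
$$\mathbb E\big[(g/\lambda_r)\,e^{(Y-Y_0)/8};\ Y>Y_0\big]\le2 .$$
The event in the proposition is $\{4Y>T_r\}$. On it, $Y>Y_0$ and the integrand exceeds $e^{u-1}$. Markov's inequality bounds its probability by $2e^{1-u}\le6e^{-u}$. ∎

### 3.3. Separation

Let $E$ be the intersection of the following events.

- **E1.** $U_{k+1}>e^{-u}$ and, if $k\ge2$, $U_{k-1}<1-e^{-u}$.
- **E2.** Each partial sum of $z_i^2-1$ that runs upward from $i=k$, or downward from $i=k-1$, has modulus at most $2\sqrt{mu}+2u$, where $m$ is its number of terms.
- **E3.** For the matrix with columns $1,\dots,k-1$ deleted, whose largest population eigenvalue is $\ell_k$, the event in Proposition 5 fails for every $r<n$.
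- **E4.** If $k=1$, then $n\lambda_1\le\ell_1(\sqrt n+\sqrt p+\sqrt{2u})^2$. If $k\ge2$, then (3.10) below holds.

For $k=1$, E4 fails with probability at most $e^{-u}$, by the Gaussian norm bound of Davidson and Szarek (2001, Theorem II.13). The same bound for $k\geq2$ is noted at (3.10). With (3.3) and Proposition 5,
$$\mathbb P(E^c)\le\{2+2n+6(n-1)+1\}e^{-u}\le\delta .$$
For $k=1$, E3 and E4 give $A\le A^*$, as claimed in Theorem 2.

From now on we work on $E\cap\mathcal G$. Since $n>\Gamma\ge200u>600$, we have $u\ge9$ and $\Gamma\ge1800$. All the remaining inequalities are homogeneous, so *we choose units in which $g=1$*. Then $|d_i|\le1$ and $\Gamma=s_2$. Put
$$D=\sum_{i>k}d_i,\qquad \Gamma_+=\sum_{i>k}d_i^2\ge\Gamma-k+1 .$$

**Lemma 6.** *On $E\cap\mathcal G$, we have $|\lambda_k-\mu_i|\ge1/2$ for all $i$.*

*Proof.* We first show that a close $\mu_i$ would force $A$ away from $D$:
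$$\mu_k>\lambda_k-\tfrac12\ \Longrightarrow\ A\ge D+0.42\,\Gamma_+, \tag{3.8}$$
$$\mu_{k-1}<\lambda_k+\tfrac12\ \Longrightarrow\ A\le D-0.4\,\Gamma_+. \tag{3.9}$$

For (3.8), take $x=\lambda_k-3/4\in(\lambda_{k+1},\mu_k)$, and let $e_i=(x-\lambda_i)^{-1}$ for $i>k$. Then $d_i\le e_i\le4d_i$ and $e_i-d_i=\frac34d_ie_i$. Put $J=\sum_{i>k}d_ie_i$, so that $J\ge\Gamma_+\ge200ku$. By E1, $G_{k+1}(x)\ge U_{k+1}>e^{-u}$. By interlacing,
$$\sum_i\frac{\xi_i^2}{x-\mu_i}\ge\sum_{k<i<n}e_{i+1}\xi_i^2-4\sum_{i\le k}\xi_i^2 .$$
The right side has mean at least $D+\frac34J-4(k+1)$. Its weights are bounded by 4 in modulus, and their squares sum to at most $4J+16k$. So (3.2) and (3.3) give
$$A\ge D+\tfrac34J-4\sqrt{u(J+4k)}-4(k+1)-8u\ge D+(0.75-0.284-0.045)J .$$

For (3.9), necessarily $k\ge2$. Take $x=\lambda_k+3/4\in(\mu_{k-1},\lambda_{k-1})$, so that $G_{k-1}(x)\le U_{k-1}<1-e^{-u}$. Now $e_i=(x-\lambda_i)^{-1}$ satisfies $0<e_i\le d_i-\frac37d_i^2$ for $i>k$, and
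$$\sum_i\frac{\xi_i^2}{x-\mu_i}\le4(\xi_{k-1}^2+\xi_k^2)+\sum_{i>k}e_i\xi_i^2 .$$
Hence $A\le D-\frac37\Gamma_++8+2\sqrt{u(\Gamma+32)}+8u$. This gives (3.9), because $\Gamma\ge8\cdot10^5u$.

**The case $k=1$.** Here $D=S_{1,1}$ and $\Gamma_+=\Gamma=S_{2,1}>T_1$. The conclusion of (3.8) would give
$$(A-S_{1,1})^2/S_{2,1}\ge0.176\,\Gamma\ge35(u+v)>T_1,$$
contrary to E3. This proves the lemma for $k=1$.

**The case $k\ge2$.** It suffices to show that $D-0.01\Gamma\le A\le D+0.07\Gamma$.

For the upper bound, let $\nu_i$ be the eigenvalues of the matrix in E3, so that $\lambda_{i+k-1}\le\nu_i\le\lambda_i$. Then $\nu_1\ge\lambda_k$ and $\nu_{k+1}\le\lambda_k-1$, so the interval $(\lambda_k-\frac1{20},\lambda_k)$ contains at most $k-1$ of the $\nu_i$. It therefore has a subinterval $(x-\varepsilon,x)$, with $\varepsilon=1/(20k)$, that contains none. Choose $r\le k$ with $\nu_r\ge x$ and $\nu_{r+1}\le x-\varepsilon$.

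Mark with $\circ$ the quantities (2.3) computed from $\nu$ at this $r$. For $0\le y\le\nu_{r+1}$ we have $g^\circ/(\nu_r-y)\ge\varepsilon/(x-y)$. Taking $y=\nu_i$ for $i>k$, and then $y=0$, gives
$$(g^\circ)^2S_2^\circ\ge\varepsilon^2(\Gamma-2k)\ge240k(u+v),$$
$$T^\circ\le4k+32\{u+v+\log(20k)\}\le25k(u+v).$$
So E3 yields $A\le S_1^\circ+(T^\circ S_2^\circ)^{1/2}$. Now $\nu_r-\nu_i\ge\varepsilon$ for $r<i\le k$, while $\nu_r-\nu_i\ge\lambda_k-\lambda_i-\frac1{20}$ for $i>k$. Therefore
$$S_1^\circ\le20k^2+D+\Gamma/19,\qquad S_2^\circ\le400k^3+(20/19)^2\Gamma\le1.2\,\Gamma .$$
Since $T^\circ\le\Gamma/16000$, we conclude that $A\le D+0.07\Gamma$.

For the lower bound, delete columns $1,\dots,k$, and now let $\nu_i$ be the eigenvalues of the result. Replace $\nu_1,\dots,\nu_k$ by zero to obtain a matrix $B$. It is independent of $Z=[Z_1,\dots,Z_k]$, and
$$\|B\|\le\lambda_{k+1},\qquad W\succeq B+A^{-1}ZZ'.$$
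Let $\theta\le\lambda_k$ be the $k$th largest eigenvalue of $B+A^{-1}ZZ'$, and let $G$ be its distribution function given the undeleted columns. The event required in E4 is
$$G(\theta)>e^{-u}, \tag{3.10}$$
which fails with probability at most $e^{-u}$.

For $x>\|B\|$, a Schur complement shows that $\theta\le x$ exactly when the least eigenvalue of $Z'(x-B)^{-1}Z$ is at most $A$. Take $x=\lambda_k$, and discard the nonnegative contribution of the $k$ new zero eigenvalues. We find that
$$\tilde{\mathbb P}\Big(\lambda_{\min}\Big(\sum_{i>k}e_i\boldsymbol\xi_i\boldsymbol\xi_i'\Big)\le A\Big)>e^{-u},\qquad e_i=(\lambda_k-\nu_i)^{-1},$$
where the $\boldsymbol\xi_i$ are independent $N(0,I_k)$. Interlacing gives $0<e_i\le d_i$ and $\sum e_i\ge D-k$.

Apply (3.3), with $y=ku$, at each point of a $\frac14$-net of the unit sphere having at most $9^k$ points. Outside probability $2\cdot9^ke^{-ku}\le e^{-u}$, the random matrix is within $4\sqrt{ku\Gamma}+4ku$ of $(\sum e_i)I_k$ in norm. Hence
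$$A\ge D-k-4\sqrt{ku\Gamma}-4ku\ge D-0.01\Gamma. \qquad ∎$$

### 3.4. Comparison of weighted chi-square laws

Let $c_i=(\lambda_k-\mu_i)^{-1}$. By Lemma 6, $|c_i|\le2$ and $U=\tilde{\mathbb P}(\sum c_i\xi_i^2\le A)$.

Relabel the observed weights as $\bar d_i=d_i$ for $i<k$, $\bar d_i=d_{i+1}$ for $k\le i<n$, and $\bar d_n=0$. Then $c_i\bar d_i\ge0$, and interlacing reads
$$c_k\ge\bar d_k\ge c_{k+1}\ge\bar d_{k+1}\ge\cdots,\qquad |c_{k-1}|\ge|\bar d_{k-1}|\ge|c_{k-2}|\ge\cdots .$$
Telescoping on each side gives
$$0\le\sum_i(|c_i|^m-|\bar d_i|^m)\le2^{m+1},\qquad m=2,3. \tag{3.11}$$

**The mean.** The logarithmic derivative of $R(x)/(x-\lambda_k)$ at $\lambda_k$ can be computed from either side of (3.1). The product gives $s_1-\sum c_i$, and the sum gives $R''(\lambda_k)/\{2R'(\lambda_k)\}$. We obtain the exact identity
$$\sum_ic_i-s_1=\frac{\sum c_i^3z_i^2}{\sum c_i^2z_i^2}=:\beta. \tag{3.12}$$

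The $c_i$ depend on $z$, but E2 controls all monotone weights at once. Let $h_1\ge h_2\ge\dots\ge0$ be weights along either run of indices in E2, followed by zeros. Summation by parts and the Cauchy–Schwarz inequality give
$$\Big|\sum h\,(z^2-1)\Big|\le\sum_m(h_m-h_{m+1})(2\sqrt{mu}+2u)\le2\Big(uh_1\sum_m h_m\Big)^{1/2}+2uh_1 .$$
Apply this to $|c_i|^m$ on both runs, and use (3.11), $u\geq9$ and $\Gamma\ge200u$:
$$\Big|\sum c_i^2z_i^2-s_2\Big|\le2\sqrt{8u(\Gamma+8)}+16u+8\le6.9\sqrt{u\Gamma},$$
$$\Big|\sum c_i^3z_i^2-s_3\Big|\le8\sqrt{u(\Gamma+16)}+32u+16\le10.5\sqrt{u\Gamma}.$$
In particular $\sum c_i^2z_i^2\ge\Gamma/2$. Since $|s_3/s_2|\le1$,
$$|\beta-s_3/s_2|\le34.8\sqrt{u/\Gamma}. \tag{3.13}$$

**The shape.** For $\tau\in[0,1]$, put $c_i(\tau)=\bar d_i+\tau(c_i-\bar d_i)$. Let $\phi_\tau$ be the characteristic function of $\sum c_i(\tau)(\xi_i^2-1)$. We have $|c_i(\tau)|\ge|\bar d_i|$, and $\log(1+4t^2d^2)\ge d^2\log(1+4t^2)$ for $|d|\le1$. Hence
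$$|\phi_\tau(t)|\le(1+4t^2)^{-\Gamma/4}. \tag{3.14}$$
Also $|\partial_\tau\log\phi_\tau(t)|\le2t^2\sum|c_i-\bar d_i|\,|c_i(\tau)|$. The integral of this bound over $\tau$ is $t^2\sum(c_i^2-\bar d_i^2)\le8t^2$. By Fourier inversion and (3.12),
$$|U-F(A-\beta)|\le\frac1\pi\int_0^\infty8t(1+4t^2)^{-\Gamma/4}\,dt=\frac4{\pi(\Gamma-4)}\le0.43\,\frac{\sqrt u}\Gamma .$$

Finally, $\int_{\mathbb R}(1+x^2)^{-q}dx\le\sqrt{\pi/(q-1)}$ for $q>1$, as one sees from $x=\tan\vartheta$ and $\cos\vartheta\le e^{-\vartheta^2/2}$. So (3.14) bounds the density of $F$ by $\{4\pi(\Gamma-4)\}^{-1/2}\le0.283/\sqrt\Gamma$. Combining this with (3.13),
$$|U-V(\ell_k)|\le(0.43+0.283\times34.8)\sqrt u/\Gamma\le\eta .$$
This completes the proof of Theorem 2. ∎

### 3.5. Length and optimality

We prove Theorem 3. The letters $c,C$ denote positive constants.

Choose $t_0\in(\ell',\ell)$ with $\psi'(t_0)>0$; then $\psi'>0$ on $[t_0,\infty)$. Let $B$ be $W$ with its first $K$ columns deleted. We use the Marchenko–Pastur theorem, the description of the support of its limit, and the absence of eigenvalues outside that support (Silverstein (1995); Silverstein and Choi (1995); Bai and Silverstein (1998)). They give
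$$\|B\|\le\psi(t_0)+o_p(1),\qquad n^{-1}\operatorname{tr}(\psi(t)-B)^{-1}\xrightarrow{p}1/t\quad(t>t_0). \tag{3.15}$$
By (3.1) and the law of large numbers, restoring column 1 to $B$ produces an eigenvalue converging to $\psi(\ell)$. So with probability tending to one,
$$\lambda_1\le C,\qquad\lambda_1-\lambda_{K+1}\ge c. \tag{3.16}$$

**Part (a).** Work on (3.16). Let $\epsilon_n=M\sqrt{\log n/n}$, and let $r\le K$ be the first index with $g_r\ge\epsilon_n$. Then $\lambda_1-\lambda_r\le K\epsilon_n$, and $T_r\le100\log n$ for large $n$. Also $g_r^2S_{2,r}\ge\epsilon_n^2(n-K)/C^2$, which exceeds $T_r$ if $M$ is large.

Put $D=\sum_{i>K}(\lambda_1-\lambda_i)^{-1}\asymp n$. Separating the terms with $i\le K$, we find that $S_{2,r}=O(n)$ and $S_{1,r}\le D+O(n\epsilon_n)$. Thus $A^*\le D+O(\sqrt{n\log n})$. On the other hand, keeping only the terms $i>K$ in $F$, Chebyshev's inequality gives $F^{-1}(\alpha_1)\ge D-O(\sqrt n)$. Now apply (2.5).

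**Part (c).** Let $a_j=1/\ell_j$ and $a=a_1$. We may assume that the $a_j$ are distinct, since a sufficiently small perturbation of $a_2,\dots,a_p$ changes the laws below by $o(1)$ in total variation.

Rotate $\Sigma$ uniformly, and let $\hat e$ be the leading sample eigenvector. We reveal to the observer the eigenvalues $\kappa_1<\dots<\kappa_{p-1}$ of the compression of $\Sigma^{-1}$ to $\hat e^\perp$. For a fixed direction and a uniform rotation, these have the Dixon–Anderson density (Forrester (2010, Section 4.2))
$$c_p\prod_{i<j}(\kappa_j-\kappa_i)\prod_{i,j}|\kappa_j-a_i|^{-1/2},\qquad a_1<\kappa_1<a_2<\dots<\kappa_{p-1}<a_p,$$
where $c_p$ depends only on $p$. Given $\kappa$, the compression is itself uniformly rotated. Moreover $\hat e'\Sigma^{-1}\hat e=\sum a_j-\sum\kappa_j$. The joint density of $(X,\kappa)$ therefore depends on $a$ only through the factor
$$a^{n/2}e^{-n\lambda_1a/2}\prod_j(\kappa_j-a)^{-1/2}\,1\{\kappa_1>a\}. \tag{3.17}$$

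Let $e$ be the leading population eigenvector. The leading eigenvector of $W$ has coordinates proportional to $c_iz_i$, with $c_i=(\lambda_1-\mu_i)^{-1}$, and so
$$(\hat e'e)^2=\frac A{\lambda_1\sum c_i^2z_i^2}.$$
By (3.15) this is bounded below with probability tending to one. For a unit vector $x\perp\hat e$ we have $(x'e)^2\le1-(\hat e'e)^2$, and hence $\kappa_1-a\ge(\hat e'e)^2(a_2-a)$. So there is $c_0>0$ such that $\mathcal K=\{\kappa_1\ge a+c_0\}$ has probability tending to one. This holds under $a$, and under $a+\tau/\sqrt n$ for each bounded sequence $\tau$.

On $\mathcal K$, interlacing gives $\sum_j(\kappa_j-a)^{-m}=\sum_{j\ge2}(a_j-a)^{-m}+O(1)$ for $m=1,2$. Also
$$a^{-2}-n^{-1}\sum_{j\ge2}(a_j-a)^{-2}\to\ell^2\psi'(\ell).$$
A Taylor expansion of (3.17) shows that, uniformly on $\mathcal K$, the log likelihood ratio of $a+\tau/\sqrt n$ to $a$ is
$$-\tfrac12\tau\Delta_n-\tfrac18\tau^2\sigma^2+o(1),$$
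where
$$\Delta_n=\sqrt n\Big(\lambda_1-\frac1a-\frac1n\sum_{j\ge2}\frac1{a_j-a}\Big),\qquad\sigma^2=2\ell^2\psi'(\ell).$$
The integral of the likelihood ratio over $\mathcal K$ tends to one. Thus $\mathbb E[e^{-\tau\Delta_n/2};\mathcal K]\to e^{\tau^2\sigma^2/8}$ for every real $\tau$, and $\Delta_n$ converges in law to $N(0,\sigma^2)$.

The alternative $\ell_1+h/\sqrt n$ corresponds to $\tau\to-h/\ell^2$. Its log likelihood ratio is asymptotically $N(-\varsigma^2/2,\varsigma^2)$, with $\varsigma=h\sigma/(2\ell^2)=h/\sigma_*$. Under this alternative the event $\{\tilde L^+<\ell_1+h/\sqrt n\}$ has probability at most $\alpha_1+o(1)$. By the Neyman–Pearson lemma, its probability under $\ell_1$ is at most $\Phi(h/\sigma_*-\zeta_1)+o(1)$. This is the claim. For lower limits, use the alternative $\ell_1-h/\sqrt n$.

**Part (b).** Each $\sqrt{\lambda_i}$ is a Lipschitz function of the Gaussian array, with constant $\sqrt{\ell_1/n}$. So (3.16) holds outside an exponentially small probability, after adjusting the constants, and Theorem 1(b) applies.

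Differentiating (3.15) in $t$ and using interlacing gives $s_2/n\xrightarrow{p}1/\{\ell^2\psi'(\ell)\}$. Since $\Gamma\to\infty$, Lyapunov's theorem shows that $F$ is uniformly within $o_p(1)$ of the $N(s_1,2s_2)$ distribution function. Replacing $\ell_1$ by $\ell_1\pm h/\sqrt n$ changes $(n/\ell_1)/\sqrt{2s_2}$ by $\mp h/\sigma_*+o_p(1)$. Theorem 2 then gives
$$V(\ell_1\pm h/\sqrt n)=\Phi\big(\Phi^{-1}(U)\mp h/\sigma_*\big)+o_p(1).$$
So the limits (2.4) satisfy (b). The replacements (2.5) can only lower the two probabilities. They cannot lower their limits, by part (c), Theorem 1(a) and the rotation invariance of $L^\pm$. ∎

## 4. Discussion

The constants in (2.2) have not been optimized. The event $\mathcal G$ requires $n$ to be in the thousands when $k=1$, and far larger when $k\ge2$. For smaller samples the intervals are valid but conservative. The upper limit $n/F^{-1}(\alpha_1)$ for $\ell_1$ involves no constants, and has error at most $\alpha_1$ for every $n$. Sharper constants in Proposition 5 would have practical value.

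Our limits are also conservative within $O(n^{-1/3})$ of the transition, and at a multiple spike. Under white noise, the asymptotic method of Bykhovskaya, Gorin and Sodin (2025) is designed for the first of these cases. We do not know whether exact limiting coverage there is compatible with validity over all $\Sigma$.

Local asymptotic normality for a supercritical spike was proved by Dharmawansa, Johnstone and Onatski (2014) for rank one alternatives in $F$ matrices, using contour integrals. The argument from (3.17) allows a general bulk, but covers only $\ell_1$. An optimality theory for $k\ge2$ remains to be developed.

Normality enters through both (3.2) and (3.5). For other distributions, an asymptotic version with a correction for kurtosis is a natural next problem.

## Supplementary Materials

### S1. The identity (3.5)

Let $f(W)=\sum_mf_my_my_m'$ and $Z=Z_j$. Conditionally on the other columns, Gaussian integration by parts gives
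$$\mathbb E\,Z'f(W)Z=\mathbb E\operatorname{div}_Z\{f(W)Z\}.$$
The left side equals $A_j\mathbb E\sum_m f_mw_{mj}$.

We compute the divergence in the basis $(y_m)$. Moving $Z$ in the direction $y_l$ changes $W$ at rate $A_j^{-1}(y_lZ'+Zy_l')$. Among the eigenvalues only $\lambda_l$ moves, at rate $2y_l'Z/A_j$. For $m\ne l$, first order perturbation theory shows that the $(l,m)$ entry of $f(W)$ changes at rate
$$\frac{f_l-f_m}{\lambda_l-\lambda_m}\cdot\frac{y_m'Z}{A_j}.$$
The $l$th term of the divergence is therefore
$$f_l+2w_{lj}\,\partial_lf_l+\sum_{m\ne l}w_{mj}\frac{f_l-f_m}{\lambda_l-\lambda_m}.$$
Summing over $l$ gives (3.5).

In Section 3.2,
$$f(W)=\varphi\,\{S_3\Pi-r(\lambda_r-W)^{-3}(I-\Pi)\},$$
where $\Pi$ projects on the top $r$ eigenvectors and the inverse is taken on the range of $I-\Pi$. The function $\varphi$ vanishes unless $S_1<A_1$, which forces $g>1/A_1$. Where the gap is bounded below, the matrix in braces is bounded and Lipschitz in $W$. On the support of $\varphi$ we also have $S_2\ge\lambda_r^{-2}$ and $N_j\ge b\ge2Y_0/\lambda_r$. So $Z\mapsto f(W)Z$ is locally Lipschitz, and it and its derivative grow at most polynomially. This justifies the integration by parts. The chain rule applies almost surely because $\lambda$ has a density.

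### S2. Proposition 4

(a) Put $b_n=(1+\sqrt{p/n})^2$ and $\rho_n=\ell+(p/n)\ell/(\ell-1)$, so that $\rho_n-b_n\asymp\omega^2n^{-2/3}$. We use the outlier location and rigidity theorems in Bloemendal, Knowles, Yau and Yin (2016). For each $\epsilon'>0$, with probability $1-O(n^{-1})$,
$$|\lambda_1-\rho_n|\le n^{\epsilon'}\omega^{1/2}n^{-2/3},\qquad|\mu_i-\gamma_i|\le n^{\epsilon'}i^{-1/3}n^{-2/3}\quad(i\le cn).$$
Here the $\gamma_i$ are the Marchenko–Pastur quantiles, with $b_n-\gamma_i\asymp(i/n)^{2/3}$.

Take $\epsilon'<\epsilon$. Since $\mu_i\le\lambda_i\le\mu_1$ for $i\ge2$, we have $\lambda_1-\lambda_i\asymp\omega^2n^{-2/3}$ for $2\le i\le c'\omega^3$. Hence $\Gamma\ge c''\omega^3$ and $v=O(\log n)$. So $\mathcal G$ holds with $\eta=O(\sqrt{\log n}/\omega^3)$, and the claim follows from (2.6) and Theorem 1(a).

(b) Here $\lambda_1\to b=(1+\sqrt\gamma)^2$ in probability (Baik and Silverstein (2006)). The first term in the definition of $A^*$ gives $L^-\ge1-o_p(1)$.

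For $\epsilon>0$, with probability tending to one, $d_i\ge(b+\epsilon-\lambda_i)^{-1}$ for all $i\geq2$, and these smaller weights are positive and bounded. The law of large numbers gives $F^{-1}(\alpha_1)/n\ge m(b+\epsilon)-o_p(1)$, where $m(x)=\lim n^{-1}\sum_i(x-\lambda_i)^{-1}$. Since $m(b+)=1/(1+\sqrt\gamma)$, the bound on $L^+$ follows.

Finally, the laws of the sample eigenvalues for any two spikes in $[1,1+\sqrt\gamma)$ are mutually contiguous (Onatski, Moreira and Hallin (2013)). The rotation-averaged laws of $X$ have the same likelihood ratios. A set that excluded $t$ with probability tending to one under $\ell$ would therefore also do so under $t$, contradicting its coverage. ∎
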